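\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\title{Singular inner functions are not multipliers of $\ell^p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $p\neq 2$ no nonconstant singular inner function is a multiplier of the space of power series with $p$-summable coefficients. In the upper half plane, the only zero free inner functions which are Fourier multipliers of $L^p(\R)$ are the exponentials. The proof compares the averages of the singular measure with its Poisson integral and deduces a mixing property of the boundary values.
\end{abstract}

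\section{Introduction}

Denote by $\D$ the open unit disc and by $\T$ its boundary. For $1\le p<\infty$ let $\ell^p_A$ be the space of analytic functions in $\D$ with $p$-summable Taylor coefficients. A function $\Theta$ is a multiplier of $\ell^p_A$ if $\Theta\,\ell^p_A\subset\ell^p_A$. This happens exactly when convolution with its Taylor coefficients is bounded on $\ell^p(\Z)$. For $p=2$ every inner function is a multiplier, while for $p=1$ the only inner multipliers are the finite Blaschke products. Vinogradov \cite{Vi} and Verbitskii \cite{Ve} found infinite Blaschke products which are multipliers for all $1<p<\infty$.

An inner function without zeros is called singular. Verbitskii \cite{Ve} showed that the singular inner function of a point mass is a multiplier only for $p=2$. Lebedev \cite{Le1,Le2} proved that for $p\ne2$ the boundary spectrum of an inner multiplier has Lebesgue measure zero, and he excluded singular inner functions under further hypotheses on the spectrum. The question of whether some singular inner function is a multiplier for some $p\neq2$ was left open; see also the survey \cite{CMR}. To our knowledge it has remained open. We show that the answer is negative.

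\begin{theorem}\label{disc}
Let $1\le p<\infty$, $p\neq2$. No nonconstant singular inner function is a multiplier of $\ell^p_A$.
\end{theorem}

It is more convenient to work on the line. Put $\|\phi\|_{(p)}=\|\widehat\phi\|_{L^p(\R)}$. The algebra $M_p$ of Fourier multipliers consists of the bounded functions $m$ for which $\|m\phi\|_{(p)}\le K\|\phi\|_{(p)}$ for all $\phi\in L^2(\R)$, and $\|m\|_{M_p}$ is the least such $K$. A zero free inner function in the upper half plane has the form $ce^{iaz}S_\mu(z)$, where $|c|=1$, $a\ge0$,
$$
S_\mu(z)=\exp\left(\frac i\pi\int_\R\Big(\frac1{t-z}-\frac t{1+t^2}\Big)d\mu(t)\right),
$$
and $\mu$ is a positive singular measure with $\int(1+t^2)^{-1}d\mu<\infty$. See Chapter II of \cite{Ga}.

\begin{theorem}\label{line}
Let $1\le p<\infty$, $p\ne2$. A zero free inner function in the upper half plane belongs to $M_p$ if and only if it is of the form $ce^{iaz}$.
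\end{theorem}

These results also restrict inner multipliers which do have zeros.

\begin{cor}\label{cor}
Let $1\le p<\infty$, $p\neq2$, and let $\Theta$ be a nonconstant inner multiplier of $\ell^p_A$ of multiplier norm $K$. Then

(a) The singular measure of $\Theta$ is supported in the closure of the zero set of $\Theta$.

(b) $\Theta$ takes every value $w$ with $|w|<1/K$.
\end{cor}

We do not decide whether an inner multiplier can have a singular factor of the kind allowed by (a).

\medskip

Our approach comes from Nicolau's study of contractive self-maps of the disc \cite{Ni}. He characterizes them by the comparability of the box averages of a measure with its Poisson integral \cite[Theorems 1.1 and 1.2]{Ni}, and shows that for inner functions this is equivalent to a mixing property of the boundary values \cite[Theorem 1.3]{Ni}. We prove that the multiplier property forces an asymptotic form of that comparability, and that the resulting mixing is impossible for a multiplier.

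Write $S=S_\mu$ and let $v=-\log|S|$, which is the Poisson integral of $\mu$. The dyadic intervals of generation $t\in\Z$ are the intervals $[k2^{-t},(k+1)2^{-t})$, $k\in\Z$, and their halves are called children. For a dyadic interval $I$ with center $x_I$ put
$$
\rho(I)=\frac{\mu(I)}{|I|},\qquad z_I=x_I+i|I|,\qquad v(I)=v(z_I).
$$
We call $\rho(I)$ the density of $I$. Given $0<\theta<1$, we say that $I$ is \emph{$\theta$-regular} if $\rho(I)\ge\theta$ and $v(I)\le1/\theta$. On such an interval the box average and the Poisson integral are comparable. A \emph{$(\theta,\delta)$-edge} is a $\theta$-regular interval which has a child of density at most $\delta$. Let $\omega(J;\theta,\delta)$ be the proportion of $J$ covered by the $(\theta,\delta)$-edges contained in $J$.

A sequence of dyadic intervals $J_N$ will be called \emph{free of edges} if all of them are $\theta_0$-regular for a fixed $\theta_0>0$, and for every $0<\theta<1$ there is $\delta>0$ such that $\omega(J_N;\theta,\delta)\le\theta$ for all large $N$.

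\begin{theorem}\label{edges}
Let $1<p<2$. If $\mu\neq0$ and $S_\mu\in M_p$, then there is a sequence of dyadic intervals which is free of edges.
\end{theorem}

To state the mixing property we need one more definition. Fix $M$ generations, none coarser than that of $J$, and mark one child of every dyadic subinterval of $J$ in these generations. The points of $J$ which lie in a marked child for each of the $M$ generations form a \emph{set of order $M$}. The generations may be arbitrarily far apart.

\begin{theorem}\label{mixing}
Let $S=S_\mu$ and let $J_N$ be free of edges. Given an open arc $E\subset\T$ and $M\ge0$, there is $c>0$ such that for all large $N$,
$$
|X\cap S^{-1}(E)|\ge c\,|J_N|
$$
for every set $X\subset J_N$ of order at most $M$.
\end{theorem}

Two comments are in order.

\textbf{1. The main difficulty.} An isolated point mass is excluded by the curvature of the argument of $S$, and a doubling measure has no edges when $\delta$ is small. A general measure may surround each heavy part by a layer of finer mass which damps the oscillating argument, and may repeat this indefinitely inside the layer. Theorem \ref{edges} deals with this situation. Infinitely nested edges produce arithmetic cubes of large dimension on which no multiplier can behave as $|S|^2$ does.

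\textbf{2. Other borrowed ideas.} The stopping time between two levels in Lemma \ref{renewal} follows the proof of \cite[Theorem 1.5]{Ni}. Prescribing the values of a multiplier along an arithmetic progression is the method of Lebedev and Olevskii \cite{LO}, and Section \ref{s4} contains a uniform version of it. Arithmetic cubes are a classical obstruction in the theory of $\Lambda(p)$ and Littlewood--Paley sets; see \cite{FP,HK}.

\medskip

Theorem \ref{edges} is proved in Section \ref{s2} and Theorem \ref{mixing} in Section \ref{s3}. They are combined in Section \ref{s4} to give Theorems \ref{disc} and \ref{line} and the corollary.

We write $A\lesssim B$ when $A/B$ is bounded by an absolute constant. Other constants may depend on $p$ and $S$, but never on the interval under consideration. All the notions above are preserved when a dyadic interval is rescaled to $[0,1)$, and we shall often normalize in this way.

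\section{Proof of Theorem \ref{edges}}\label{s2}

We first collect some standard facts. The space $M_p$ is a Banach algebra. Its norm is invariant under affine changes of variable and under complex conjugation, and it does not increase under convolution with a Poisson kernel. We shall use de Leeuw's restriction theorem \cite{dL} in the following form: if $h\in M_p$ is continuous and $x,d_1,\dots,d_k\in\R$, then
\begin{equation}\label{leeuw}
n\mapsto h(x+n_1d_1+\dots+n_kd_k),\qquad n\in\Z^k,
\end{equation}
is a Fourier multiplier of $L^p(\T^k)$ of norm at most $\|h\|_{M_p}$.

Comparing Poisson kernels gives $\mu(3I)\lesssim|I|\,v(I)$, and
\begin{equation}\label{tail}
\int_{|t-x|\ge r}\frac{y\,d\mu(t)}{(x-t)^2+y^2}\lesssim\frac{y|I|}{(r+y)^2}\,v(I)
\end{equation}
for $x\in I$, $0<y\le|I|$ and $0\le r\le|I|$. Hence, if $\mathcal M$ denotes the Hardy--Littlewood maximal operator,
\begin{equation}\label{max}
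v(I')\lesssim\mathcal M(\mu|_{3I})(x)+\frac{|I'|}{|I|}\,v(I),\qquad x\in I'\subset I .
\end{equation}

In the rest of this section $1<p<2$, $p'=p/(p-1)$, $\mu\ne0$ and $K=\|S\|_{M_p}<\infty$. The first lemma says that the density cannot fall abruptly from a very high level.

\begin{lem}\label{curv}
For every $A\ge1$ there is $\Lambda(A)\ge A$ with the following property. If $I,I'$ are adjacent dyadic intervals of the same length and $\rho(I)\le A$, then $\rho(I')\le\Lambda(A)$. In particular, an interval with a child of density at most $A$ has density at most $\Lambda(A)$.
\end{lem}

\begin{proof}
Normalize $I=[0,1)$ and write $S=S_1S_2$, where $S_1$ corresponds to $\mu|_I$. Since $|S_1(i)|\ge e^{-A/\pi}$, the function $S_1$ lies in a weak-$*$ compact subset of $H^\infty$ which depends only on $A$ and does not contain $0$. No function in this set vanishes almost everywhere on $(0,1)$. By compactness there are finitely many $\chi\in C_c^\infty(0,1)$, depending only on $A$, such that $|\int S_1\chi\,dx|\ge1$ for one of them.

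On $(0,1)$ we have $S_2=e^{i\psi}$ with $\psi$ real and
$$
\psi'''(x)=\frac6\pi\int_{\R\setminus I}\frac{d\mu(t)}{(t-x)^4}\ge\frac{3}{8\pi}\,\rho(I').
$$
By van der Corput's lemma \cite[Chapter VIII, \S1]{St}, the Fourier transform of $\overline\chi S_2$ is bounded by $C(A)\rho(I')^{-1/3}$. Its $L^2$ norm is at most $C(A)$. The formulas of Plancherel and H\"older now give
$$
1\le\Big|\int_0^1S\,\overline{S_2}\,\chi\,dx\Big|\le\|\mathbf 1_IS\|_{(p)}\,\|\overline\chi S_2\|_{(p')}\le C(A)\,K\,\|\mathbf 1_I\|_{(p)}\,\rho(I')^{-(1-2/p')/3}.
$$
Since $\|\mathbf 1_I\|_{(p)}<\infty$ and $p'>2$, this bounds $\rho(I')$.
\end{proof}

As a consequence, regular intervals reproduce themselves at an exponential rate.

\begin{lem}\label{renewal}
There are $\theta_0,\kappa\in(0,1)$ such that the following holds for every $0<\theta<1$ and every integer $W\ge W_0(\theta)$. Each $\theta$-regular interval $I$ contains pairwise disjoint $\theta_0$-regular intervals, each of length at most $2^{-W}|I|$, whose total length is at least $\theta^{-1}2^{-(1-\kappa)W}|I|$.
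\end{lem}

\begin{proof}
Since $\mu$ is singular, the dyadic densities tend to $\infty$ at $\mu$-almost every point and to $0$ at Lebesgue almost every point. Let $\Lambda_1=\Lambda(1)$ and call $I$ balanced if $1\le\rho(I)\le\Lambda_1$. If $\rho(I')>\Lambda_1$, the maximal dyadic subintervals of $I'$ of density at most $\Lambda_1$ cover almost all of $I'$, and they are balanced by Lemma \ref{curv}. We call them the descendants of $I'$.

Fix an integer $u$ with $2^u\ge8\Lambda_1$. Iterating Lemma \ref{curv}, we find $\lambda\ge\Lambda_1$, which may be taken as large as we wish, such that the descendants of any $I'$ with $\rho(I')>\lambda$ have length at most $2^{-u}|I'|$.

Let $I$ be balanced. Its maximal dyadic subintervals of density greater than $\lambda$ carry all of $\mu|_I$ and have density at most $2\lambda$. So their total length is at least $|I|/(2\lambda)$, and each has length at most $\Lambda_1|I|/\lambda$. Their descendants $I''$ have the same total length, and $|I''|\le|I|/(8\lambda)$. By Lemma \ref{curv}, $\mu(3I)\le3\Lambda(\Lambda_1)|I|$. Hence, for a suitable constant $C$, the set where $\mathcal M(\mu|_{3I})>C\lambda$ has measure at most $|I|/(4\lambda)$. Discard those $I''$ which are contained in this set. If $\lambda$ is large, \eqref{max} shows that we are left with balanced intervals such that
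\begin{equation}\label{step}
\sum|I''|\ge\frac{|I|}{4\lambda},\qquad|I''|\le\frac{|I|}{8\lambda},\qquad v(I'')\le V+\frac{v(I)}2,
\end{equation}
where $V\ge1$ is a constant.

Now let $I$ be $\theta$-regular. Its maximal dyadic subintervals of density greater than $\Lambda_1$ (possibly $I$ itself) have total length at least $\theta|I|/(2\Lambda_1)$. Pass to their descendants and discard as before, using $\mu(3I)\lesssim|I|/\theta$. We obtain balanced intervals with $v\le C(\theta)$ and of total length at least $c(\theta)|I|$.

Apply \eqref{step} $n$ times, where $n$ is the least integer with $(8\lambda)^n\ge2^W$. The resulting intervals are balanced and have length at most $2^{-W}|I|$. If $W$ is large they satisfy $v\le2V+2^{-n}C(\theta)\le3V$. Their total length is at least $c(\theta)(4\lambda)^{-n}|I|$. So we can take $\theta_0=1/(3V)$ and any $0<\kappa<1-\log(4\lambda)/\log(8\lambda)$.
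\end{proof}

The next inequality is valid for all multipliers and is false for $p=2$.

\begin{lem}\label{cube}
Let $h\in M_p$ be continuous, let $L\neq0,1$ be an integer and let $x,d_1,\dots,d_k\in\R$. Let $a$ be the average of $h(x+\sum_l\epsilon_ld_l)$ over $\epsilon\in\{0,1\}^k$, and let $a_i$ be the same average with $\epsilon_i$ replaced by $L$. Then
$$
\Big|\sum_{i=1}^k(a_i-a)\Big|\le C(p,L)\,\|h\|_{M_p}\sqrt k .
$$
\end{lem}

\begin{proof}
On $\T$, with normalized measure, let $f(z)=(1+z)/\|1+z\|_p$ and $g=|f|^{p-2}f$. Then $\|g\|_{p'}=1$ and $\int f\overline g=1$. For $|t|<\pi$ the function $g(e^{it})$ is a positive multiple of $e^{it/2}\cos^{p-1}(t/2)$, so its Fourier coefficients are real. Integrating $\int_{-\pi}^\pi\cos^p(t/2)\cos(nt)\,dt$ by parts gives
$$
(p/2+n)\,\widehat g(n+1)=(p/2-n)\,\widehat g(n),\qquad n\in\Z .
$$
As $p/2\notin\Z$, no coefficient of $g$ vanishes. Also $\widehat g(0)=\widehat g(1)$, whence $\widehat f(0)\widehat g(0)=\widehat f(1)\widehat g(1)=1/2$.

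Let $\gamma=\widehat g(L)\ne0$ and $\xi(z)=z^L/f(z)-\gamma$. With respect to the probability density $|f|^p$, the function $\xi$ has mean zero, and it has finite variance because $p>1$. On $\T^k$ put
$$
U=\Big(\prod_lf(z_l)\Big)\sum_i\xi(z_i),\qquad G=\prod_lg(z_l).
$$
The variables $\xi(z_i)$ are independent for the density $\prod_l|f(z_l)|^p$. Since $p<2$, we get $\|U\|_p\le C(p,L)\sqrt k$, while $\|G\|_{p'}=1$.

Let $T$ be the operator with symbol \eqref{leeuw}. The function $U$ is a trigonometric polynomial, and the Fourier coefficients of $f\xi=z^L-\gamma f$ multiplied by those of $g$ are $\gamma$ at $L$, $-\gamma/2$ at $0$ and at $1$, and zero elsewhere. Therefore $\langle TU,G\rangle=\gamma\sum_i(a_i-a)$, and the lemma follows.
\end{proof}

Fix $\theta$ and $\delta$. Given a dyadic interval $J$ and generations $\sigma=(t_1<\dots<t_n)$, none coarser than that of $J$, let $A_\sigma(J)$ be the set of points $x\in J$ such that, for every $j$, the dyadic interval of generation $t_j$ containing $x$ is a $(\theta,\delta)$-edge. We call $n$ the length of $\sigma$, and say that $\sigma$ is $W$-separated if $t_{j+1}-t_j\ge W$ for all $j$. The sets $A_\sigma(J)$ decrease when $\delta$ decreases.

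\begin{lem}\label{thin}
Given $0<\theta<1$ and an integer $W\ge10$, there are $n_0$ and $\delta>0$ such that
$$
|A_\sigma(J)|<2^{-(W-9)n}|J|
$$
for every $J$ and every $W$-separated $\sigma$ of length $n\ge n_0$.
\end{lem}

\begin{proof}
Assume that the inequality fails. Put $A_j=A_{(t_1,\dots,t_j)}(J)$ and $\ell_j=2^{-t_j}$. Choose $q\le n$ which maximizes $2^{(W-8)q}|A_q|$, and let $A=A_q$. The maximum is at least $2^n|J|$, so $q\ge n/W$. Moreover
\begin{equation}\label{sun}
|A_j|\le2^{(W-8)(q-j)}|A|,\qquad1\le j\le q .
\end{equation}

Let $u(x)=v(x+i\ell_q)$ and $\tau=\theta/(4\pi)$. Since $A$ is a union of intervals of length $\ell_q$ and density at least $\theta$, we have $u\ge2\tau$ on $A$.

Each interval $I\subset A_j$ of generation $t_j$ has a child $I'$ with $\rho(I')\le\delta$. Let $I^\circ$ be the middle half of $I'$. By \eqref{tail} there is $R_0=R_0(\theta)$ such that, for $j\le q-R_0$, the mass outside $I'$ contributes at most $\tau/2$ to $u$ on $I^\circ$. The contribution of $\mu|_{I'}$ has integral at most $\delta\ell_j$. Hence the set $Y_j$ of points of these intervals $I^\circ$ where $u>\tau$ satisfies
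\begin{equation}\label{Y}
|Y_j|\le2\delta|A_j|/\tau,\qquad j\le q-R_0 .
\end{equation}

Let $k$ be a large integer, to be fixed at the end. We construct sets $A=G_0\supset G_1\supset\dots\supset G_k$, indices $j_i$, real numbers $d_i$ and integers $L_i\neq0,1$ such that
\begin{itemize}
\item[(i)] $|G_i|\ge\beta_i|A|$, \ $q-R_i\le j_i<q-R_{i-1}$, \ $|d_i|\le\ell_{j_i}/32$ \ and \ $|L_i|\le2^W$;
\item[(ii)] if $x\in G_i$, then $x+d_i\in G_{i-1}$;
\item[(iii)] if $x\in G_i$, then $u(x+L_id_i+\sum_{l<i}\epsilon_ld_l)\le\tau$ for all $\epsilon_l\in\{0,1\}$.
\end{itemize}
Here $\beta_i>0$ and $R_i$ depend only on $i$, $\theta$ and $W$. The construction will require only that $q>R_k$ and that $\delta$ be small in terms of $k$, $\theta$ and $W$.

Suppose that $G=G_{i-1}$ has been found. Define
$$
\mathcal E(t)=\sum_{|I|=2^{-t}}|G\cap I|^2,\qquad\Delta(t)=\frac{2^t\mathcal E(t)}{|G|},
$$
the sum being over dyadic intervals. The function $\Delta$ is nondecreasing and at most $1$. Since $G\subset A_j$, the Cauchy--Schwarz inequality and \eqref{sun} give
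\begin{equation}\label{Delta}
\Delta(t_j)\ge\frac{|G|}{|A_j|}\ge\beta_{i-1}2^{-(W-8)(q-j)} .
\end{equation}
If $\mathcal E(t_j+W)\ge\mathcal E(t_j+5)/4$, then $\Delta(t_{j+1})\ge2^{W-7}\Delta(t_j)$. Were this so for all $q-R_i\le j<q-R_{i-1}$, we would get $1\ge\beta_{i-1}2^{R_i-(W-7)R_{i-1}}$. Choose $R_i$ so large that this is false. Then there is $j=j_i$ in that range with $\mathcal E(t_j+W)<\mathcal E(t_j+5)/4$.

The pairs in $G\times G$ at distance at most $2^{-t}$ form a set of measure between $\mathcal E(t)$ and $3\mathcal E(t)$. So the pairs at distance in $(2^{-W}\ell_j,\ell_j/32]$ have measure at least $\mathcal E(t_j+5)/4\ge2^{-7}\ell_j\Delta(t_j)|G|$. By Fubini's theorem and \eqref{Delta} there is $d_i$ with $2^{-W}\ell_j<|d_i|\le\ell_j/32$ and
$$
|G\cap(G-d_i)|\ge\Delta(t_j)|G|/8\ge\beta_{i-1}^2\,2^{-WR_i-3}|A| .
$$

Let $x$ be a point of this intersection and let $I$ be its dyadic interval of generation $t_j$. The middle half of $I^\circ$ has length $\ell_j/8\ge4|d_i|$, so it contains $x+Ld_i$ for some integer $L\ne0,1$ with $|L|\le2^W$. One value $L=L_i$ works on a set of measure at least $2\beta_i|A|$, where $\beta_i=\beta_{i-1}^22^{-WR_i-W-5}$. Since $\sum_{l<i}|d_l|\le\ell_j/32$, all the points appearing in (iii) then lie in $I^\circ$. Remove those $x$ for which one of these $2^{i-1}$ points is in $Y_j$. By \eqref{sun} and \eqref{Y} we remove measure at most $2^i\delta\tau^{-1}2^{WR_i}|A|$, which is less than $\beta_i|A|$ if $\delta$ is small. What remains is $G_i$.

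Take $x\in G_k$. By (ii), $x+\sum_{l>i}\epsilon_ld_l\in G_i$ for all $i$ and all $\epsilon_l\in\{0,1\}$. So $u\ge2\tau$ at every vertex $x+\sum_l\epsilon_ld_l$, and by (iii), $u\le\tau$ at every point obtained from a vertex by replacing one $\epsilon_i$ by $L_i$. Some value $L$ is taken by $k'\ge k2^{-W-1}$ of the integers $L_i$. Apply Lemma \ref{cube} to these $k'$ directions and to
$$
h=e^{-2u}=|S(\cdot+i\ell_q)|^2,\qquad\|h\|_{M_p}\le K^2 .
$$
It gives $k'(e^{-2\tau}-e^{-4\tau})\le C(p,L)K^2\sqrt{k'}$. This is false if $k$ is large in terms of $\theta$, $W$, $p$ and $K$. Fixing such a $k$, and then $n_0>WR_k$ and $\delta$, we reach a contradiction.
\end{proof}

Different points may meet their edges in different generations. The following estimate shows that a few choices of generations account for most of them.

\begin{lem}\label{scales}
Given $0<\theta<1$ there is $C_1\ge1$ such that, for every $\delta\le\theta/2$, every $J$ and every $n\geq1$,
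$$
\sum_{\sigma\text{ of length }n}\Big(\frac{|A_\sigma(J)|}{|J|}\Big)^{p-1}\le C_1^{\,n}.
$$
\end{lem}

\begin{proof}
Consider the functions $z\mapsto S(x+|I|z)$, where $I$ is a $(\theta,\theta/2)$-edge and $x\in I$. Their weak-$*$ closure contains no constant. Indeed, a constant limit would be nonzero because $v(I)\le1/\theta$. The rescaled measures would then converge vaguely to a multiple of Lebesgue measure, so the densities of $I$ and of its children would have the same limit, which is impossible.

The Fourier transform of a bounded nonconstant function is not supported at the origin. By compactness there is a finite set $\Psi$ of functions $\psi$ with $\widehat\psi\in C_c^\infty(\R\setminus\{0\})$ such that
$$
\max_{\psi\in\Psi}|S*\psi_s(x)|\ge1,\qquad\psi_s(x)=2^s\psi(2^sx),
$$
whenever $x$ lies in a $(\theta,\theta/2)$-edge of generation $s$. Let $R\ge1$ be such that all the $\widehat\psi$ are supported in $[-R,R]$.

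Suppose that $\widehat\phi$ is supported in $[-R2^{t+1},R2^{t+1}]$ and let $s>t$. Then the Fourier transform of $\phi\,(S*\psi_s)$ is supported in $[-R2^{s+1},R2^{s+1}]$, and
$$
\phi\,(S*\psi_s)=(\phi S)*\psi_s+\int\psi_s(y)\big(\phi-\phi(\cdot-y)\big)S(\cdot-y)\,dy .
$$
We have $\|\phi-\phi(\cdot-y)\|_{(p)}\lesssim|y|R2^t\|\phi\|_{(p)}$, so the integral has norm at most $CK2^{t-s}\|\phi\|_{(p)}$. Also $\sum_s|\widehat\psi(2^{-s}\xi)|^p$ is bounded and $\|\phi S\|_{(p)}\le K\|\phi\|_{(p)}$. Hence
\begin{equation}\label{iter}
\sum_{s>t}\sum_{\psi\in\Psi}\|\phi\,(S*\psi_s)\|_{(p)}^p\le C\|\phi\|_{(p)}^p .
\end{equation}

Normalize $J=[0,1)$ and fix a Schwartz function $\phi_0$ with $|\phi_0|\ge1$ on $J$ and $\widehat\phi_0$ supported in $[-1,1]$. Consider the products
$$
F=\phi_0\prod_{j=1}^n\big(S*\psi^{(j)}_{t_j}\big),\qquad0\le t_1<\dots<t_n,\quad\psi^{(j)}\in\Psi .
$$
Iterating \eqref{iter} gives $\sum_F\|F\|_{(p)}^p\le C_1^{\,n}$. By the Hausdorff--Young inequality, $|\{|F|\ge1\}|^{p-1}\le\|F\|_{(p)}^p$. The set $A_\sigma(J)$ is covered by the sets $\{|F|\ge1\}$ whose generations are $\sigma$. Since $0<p-1<1$, the lemma follows.
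\end{proof}

We now combine the last four lemmas. The constants $\theta_0$ and $\kappa$ are those of Lemma \ref{renewal}.

\begin{lem}\label{quiet}
For every $0<\theta\le\theta_0$ there are $\delta,\alpha>0$ such that each $\theta_0$-regular interval $J$ contains pairwise disjoint $\theta_0$-regular intervals $I$ with $\omega(I;\theta,\delta)\le\theta$, of total length at least $\alpha|J|$.
\end{lem}

\begin{proof}
Choose an integer $W\ge\max\{10,W_0(\theta)\}$ so large that
\begin{equation}\label{W}
2^{\kappa W}\ge100\cdot2^9eW^2,\qquad\frac{5W+\log_2C_1}{2-p}+9\le W^2 .
\end{equation}
Let $n_1$ be the integer given by Lemma \ref{thin} for $W$. Put $W'=W^2n_1$ and let $n_2$ be the integer given for $W'$. Choose $\delta\le\theta/2$ so that both instances of Lemma \ref{thin} hold. Call $I$ quiet if $\omega(I;\theta,\delta)\le\theta$.

For each $\theta_0$-regular $I$ we define a family $\mathcal G(I)$ of disjoint $\theta_0$-regular subintervals. If $I$ is quiet, apply Lemma \ref{renewal} to $I$. Otherwise apply it to each maximal $(\theta,\delta)$-edge contained in $I$. In both cases the total length of $\mathcal G(I)$ is at least $2^{-(1-\kappa)W}|I|$.

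Starting from any $\theta_0$-regular $I_0$, choose $I_{j+1}\in\mathcal G(I_j)$ at random, with probability proportional to its length. This Markov chain has two useful properties. First, if $I_j$ is not quiet, there is an edge between $I_{j+1}$ and $I_j$, at least $W$ generations above $I_{j+1}$. Second, if an event depending on $I_0,\dots,I_n$ has probability $P$, the corresponding intervals $I_n$ have total length at least
\begin{equation}\label{prob}
P\,2^{-(1-\kappa)Wn}|I_0| .
\end{equation}

Divide the chain into blocks of $n_1$ steps. Call a block short if none of its steps starts from a quiet interval and it increases the generation by at most $W'$. We claim that, for any $I_0$, the first block is short with probability at most $1/100$. Indeed, when it is short, $I_{n_1}\subset A_\sigma(I_0)$ for a $W$-separated $\sigma$ of length $n_1$, and there are at most $\binom{W'}{n_1}\le(eW^2)^{n_1}$ possibilities for $\sigma$. If the claim failed, \eqref{prob} and \eqref{W} would give some $\sigma$ with $|A_\sigma(I_0)|\ge2^{-(W-9)n_1}|I_0|$, against Lemma \ref{thin}.

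Now start from $I_0=J$ and run $4n_2$ blocks. By the claim, the probability that at least $2n_2$ of them are short is at most $2^{4n_2}100^{-2n_2}<1/4$. Assume that with probability greater than $1/2$ the chain meets no quiet interval. Then, with probability at least $1/4$, it meets none and more than $2n_2$ blocks increase the generation by more than $W'$. Picking one edge in every second such block, we see that the last interval lies in $A_\sigma(J)$ for a $W'$-separated $\sigma$ of length $n_2$. By \eqref{prob}, these sets $A_\sigma(J)$ cover a proportion at least $2^{-5Wn_1n_2}$ of $J$. Lemma \ref{scales} then provides one of them with
$$
\frac{|A_\sigma(J)|}{|J|}\ge\big(2^{-5Wn_1}/C_1\big)^{n_2/(2-p)}\ge2^{-(W'-9)n_2},
$$
where we have used \eqref{W}. This contradicts Lemma \ref{thin}.

So with probability at least $1/2$ the chain meets a quiet interval within $4n_1n_2$ steps. The first quiet intervals which it can meet are pairwise disjoint, and by \eqref{prob} their total length is at least $2^{-4Wn_1n_2-1}|J|$.
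\end{proof}

\begin{proof}[Proof of Theorem \ref{edges}]
Every dyadic interval of positive mass is $\theta$-regular for some $\theta$, so Lemma \ref{renewal} provides a $\theta_0$-regular interval $J$. Choose inductively $0<\theta_j\le\theta_0$, $j\ge1$, with
$$
\theta_j\le j^{-1}2^{-j}\,\alpha_1\cdots\alpha_{j-1},
$$
where $\delta_j$ and $\alpha_j\le1$ are the constants given by Lemma \ref{quiet} for $\theta_j$. Write $\omega_j(I)=\omega(I;\theta_j,\delta_j)$.

Fix $N$ and let $\mathcal F_{N+1}=\{J\}$. For $j=N,\dots,1$ let $\mathcal F_j$ be the family obtained by applying Lemma \ref{quiet}, with $\theta_j$, to every interval of $\mathcal F_{j+1}$. Denote by $|\mathcal F_j|$ its total length. Then $|\mathcal F_1|\ge\alpha_1\cdots\alpha_{j-1}|\mathcal F_j|$, and so
$$
\sum_{I\in\mathcal F_1}\omega_j(I)|I|\le\sum_{I\in\mathcal F_j}\omega_j(I)|I|\le\theta_j|\mathcal F_j|\le j^{-1}2^{-j}|\mathcal F_1| .
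$$
Hence some $J_N\in\mathcal F_1$ satisfies $\sum_{j\le N}j\,\omega_j(J_N)\le1$.

Given $\theta$, take $j\ge1/\theta$. Then $\theta_j\le\theta$, so $\omega(J_N;\theta,\delta_j)\le\omega_j(J_N)\le1/j\le\theta$ for all $N\ge j$.
\end{proof}

\section{Proof of Theorem \ref{mixing}}\label{s3}

The multiplier hypothesis plays no role in this section. Our first step is a local version, for a single regular interval, of the lower estimate in \cite[Theorem 1.3]{Ni}.

\begin{lem}\label{loewner}
Given $0<\theta<1$ and an open arc $E\subset\T$, there is $c>0$ such that $|I\cap S^{-1}(E)|\ge c|I|$ for every $\theta$-regular interval $I$.
\end{lem}

\begin{proof}
Suppose that the proportion tends to zero along a sequence of $\theta$-regular intervals. Rescale them to $[0,1)$ and pass to a subsequence. The rescaled functions $S_n$ converge locally uniformly to a zero free function $f$ with $|f|\le1$. The rescaled measures converge vaguely to the measure $\nu$ in the Herglotz representation of $-\log|f|$, and $\nu([0,1])\ge\theta$.

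Let $\phi\not\equiv0$ be a nonnegative continuous function on $\T$ vanishing off $E$, and let $\Phi$ be its harmonic extension. The bounded harmonic functions $\Phi\circ S_n$ converge to $\Phi\circ f$, so their boundary values converge weak-$*$. Hence the boundary values of $\Phi\circ f$ vanish almost everywhere on $(0,1)$, and $\Phi(f(z))\to0$ as $z$ tends to any point of $(0,1)$.

Since $\Phi>0$ in $\D$, it follows that $|f(z)|\to1$ at these points. Thus $\nu((0,1))=0$, the function $f$ extends analytically across $(0,1)$, and $\phi\circ f=0$ there. But then $\nu$ has an atom at $0$ or at $1$, and
$$
(\arg f)'(x)\ge\frac1\pi\int\frac{d\nu(t)}{(t-x)^2}
$$
is not integrable on $(0,1)$. So $f$ maps $(0,1)$ onto $\T$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixing}]
Normalize $J=J_N=[0,1)$, so that $v(J)\le1/\theta_0$. We prove the following statement by induction on $M$. The theorem is the case $U=J$.

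\emph{For every $0<\theta<1$ there is $c>0$ such that the following holds for all large $N$. Let $U\subset J$ be a union of $\theta$-regular intervals of one generation $t$, with $|U|\ge\theta$. Let $X$ be a set of order at most $M$ whose generations are all at least $t$. Then $|U\cap X\cap S^{-1}(E)|\ge c$.}

For sets of order zero this is Lemma \ref{loewner}. Otherwise let $s\ge t$ be the first generation of $X$. Let $0<\eta\le\theta$ be a small constant, to be chosen in terms of $M$, $\theta$, $\theta_0$ and $E$. Let $H$ be the union of the intervals of generation $s$ in $U$ whose density is at least $\eta$.

\medskip
\emph{Case 1: $|H|\ge\eta$.} By Harnack's inequality and \eqref{tail}, the intervals $I\subset J$ of generation $s$ satisfy
$$
\sum_Iv(I)|I|\lesssim\int_Jv(x+i2^{-s})\,dx\lesssim v(J)\le1/\theta_0 .
$$
Choose $\theta'\le\eta/4$ so small that those with $v(I)>1/\theta'$ have total length at most $\eta/4$. Let $\delta$ be such that $\omega(J_N;\theta',\delta)\le\theta'$ for large $N$. Then a part of $H$ of measure at least $\eta/2$ consists of $\theta'$-regular intervals of generation $s$ which are not $(\theta',\delta)$-edges.

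The marked children of these intervals have density greater than $\delta$, satisfy $v\lesssim1/\theta'$, and have total length at least $\eta/4$. We apply the induction hypothesis to their union and to the remaining generations of $X$.

\medskip
\emph{Case 2: $|H|<\eta$.} We show that $S$ is nearly constant on most intervals of generation $s$ in $U$. Every interval $I_0\subset U$ of generation $t$ contains an interval of generation $s$ of density at least $\theta$. Hence $2^{t-s}|U|\le|H|$, and so $2^{t-s}\le\eta/\theta$.

Let $I^1,\dots,I^n$, where $n=2^{s-t}$, be the consecutive intervals of generation $s$ in $I_0$. By \eqref{tail},
$$
v(I^k)\lesssim\sum_{l=1}^n\frac{\rho(I^l)}{1+(k-l)^2}+\frac{n}{\theta\,\min\{k,n+1-k\}^2}.
$$
Raise this to the power $2/3$, use subadditivity, and sum over $k$ and $I_0$. With the sums running over intervals of generation $s$, we get
$$
\sum_{I\subset U}v(I)^{2/3}|I|\lesssim\sum_{I\subset U}\rho(I)^{2/3}|I|+\theta^{-2/3}n^{-1/3}.
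$$
By H\"older's inequality the sum on the right is at most $\eta^{2/3}+\mu(J)^{2/3}|H|^{1/3}$. So the left hand side is at most $C(\theta,\theta_0)\eta^{1/3}$.

Let $\widetilde S=S(z_I)$ on each interval $I$ of generation $s$. Since $S$ is inner, the Poisson integral of $|S-S(z_I)|^2$ at $z_I$ equals $1-|S(z_I)|^2\le2v(I)^{2/3}$. Therefore
\begin{equation}\label{frozen}
\int_U|S-\widetilde S|^2dx\le C(\theta,\theta_0)\,\eta^{1/3}.
\end{equation}

Fix an open arc $E'$ and $r>0$ such that every point of $\T$ within distance $2r$ of $E'$ belongs to $E$. Lemma \ref{loewner} gives $|U\cap S^{-1}(E')|\ge c_0$, where $c_0=c_0(\theta,E')>0$. By \eqref{frozen} we can choose $\eta$ so that the set $Y\subset U$ where $|S-\widetilde S|>r$ has measure at most $2^{-M-2}c_0$.

The intervals of generation $s$ in $U$ on which $\widetilde S$ is within $r$ of $E'$ then have total length at least $c_0/2$. The set $X$ occupies a proportion at least $2^{-M}$ of each of them, and $S\in E$ almost everywhere on them outside $Y$. Hence $|U\cap X\cap S^{-1}(E)|\ge2^{-M-2}c_0$.
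\end{proof}

\section{Proof of Theorems \ref{disc} and \ref{line}}\label{s4}

Sets of bounded order enter through the following observation, in which nothing is assumed about the size of the frequencies. We say that a trigonometric polynomial on $\R/\Z$ has complexity at most $r$ if it has at most $r$ terms and its coefficients have modulus at most $r$.

\begin{lem}\label{order}
Given $r$ and $\eta>0$ there is $M$ with the following property. For every trigonometric polynomial $Q$ of complexity at most $r$ there is a set $X\subset[0,1)$ of order at most $M$ on which $\operatorname{Re}Q\ge\operatorname{Re}\int_0^1Q-\eta$.
\end{lem}

\begin{proof}
Let $D_s$ be the difference between the averaging operators over the dyadic intervals of generations $s+1$ and $s$. Then $Q=\int_0^1Q+\sum_{s\ge0}D_sQ$. For $k\neq0$,
$$
\|D_se^{2\pi ikx}\|_\infty\lesssim\min\{|k|2^{-s},\,2^s/|k|\}.
$$
Call $s$ critical if $|s-\log_2|k||\le R$ for some nonzero frequency $k$ of $Q$. There are at most $r(2R+1)$ critical generations. The sum of $\|D_sQ\|_\infty$ over the others is $\lesssim r^22^{-R}$, and so it is at most $\eta$ if $R$ is large. In each interval of a critical generation $s$, mark a child on which $\operatorname{Re}D_sQ\ge0$. This defines $X$.
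\end{proof}

\begin{proof}[Proof of Theorem \ref{line}]
The functions $e^{iax}$, $a\in\R$, are symbols of translations and belong to $M_p$. So it is enough to show that $S=S_\mu\notin M_p$ when $\mu\ne0$. By duality and interpolation we may assume that $1<p<2$. Suppose that $K=\|S\|_{M_p}<\infty$, and let $J_N$ be the sequence given by Theorem \ref{edges}. Let $m_N$ be the restriction of $S$ to $J_N$, rescaled to $[0,1)$ and regarded as a function on $\R/\Z$.

We first note that if $\phi$ is continuous on $\T$ and $\eta>0$, then $\phi\circ m_N$ lies within $\eta$, in $L^1$, of a trigonometric polynomial whose complexity is bounded independently of $N$. To see this we may assume that $\phi$ is a polynomial in $w$ and $\overline w$, so that $\phi\circ S\in M_p$. Then the function $g=\mathbf 1_{[0,1)}\,\phi\circ m_N$ on the line satisfies $\|g\|_{(p)}\le C$. Writing $\widehat g=\widehat g*\widehat\chi$, where $\chi\in C_c^\infty(\R)$ equals $1$ on $[0,1]$, we get $\sum_{k\in\Z}|\widehat g(k)|^p\le C$. At most $C\tau^{-p}$ of these Fourier coefficients exceed $\tau$ in modulus, and the squares of the others add up to at most $C\tau^{2-p}$. This proves the assertion.

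Fix a large integer $q$. Khintchine's inequality provides signs $\epsilon_l=\pm1$ with
$$
\Big\|\sum_{l=1}^q\epsilon_lz^l\Big\|_{L^p(\T)}\ge2c_1\sqrt q,
$$
where $c_1>0$ is an absolute constant. Choose continuous functions $0\le\phi_l\le1$ on $\T$ which equal $1$ on an open arc $E_l\ni\epsilon_l$ and vanish where $|w-\epsilon_l|\ge c_1$. On $\R/\Z$ put $f_0=\mathbf 1_{[0,1/2)}$ and $f_l=\phi_l\circ m_N$ for $1\le l\le q$. Define
$$
T_j(N)=\int_0^{1/(2q)}\int_0^1\prod_{l=0}^jf_l(x+ly)\,dx\,dy,\qquad0\le j\le q .
$$
We show by induction that $\liminf_NT_j(N)>0$. Clearly $T_0(N)=1/(4q)$. Let $j<q$, assume that $T_j(N)\ge4\eta>0$ for large $N$, and put
$$
F(x)=\int_0^{1/(2q)}\prod_{l=0}^jf_l\big(x-(j+1-l)y\big)\,dy .
$$
Then $F\ge0$, $T_j(N)=\int_0^1F$ and $T_{j+1}(N)=\int_0^1Ff_{j+1}$.

For every integer $1\le a\le q$ and every $x$ we have $\int_0^{1/(2q)}|g(x-ay)|\,dy\le\|g\|_1$. So we can replace $f_0,\dots,f_j$, one at a time, by trigonometric polynomials of bounded complexity, choosing at each step an $L^1$ error which is small compared with the suprema of the polynomials already inserted. This produces a trigonometric polynomial $Q$, of complexity bounded independently of $N$, with $\|F-Q\|_\infty\le\eta$.

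By Lemma \ref{order} there is a set $X$, of order bounded independently of $N$, on which $F\ge T_j(N)-3\eta\ge\eta$. Theorem \ref{mixing} now gives
$$
T_{j+1}(N)\ge\eta\,|X\cap m_N^{-1}(E_{j+1})|\ge\eta c>0
$$
for all large $N$, and the induction is complete.

Fix $N$ with $T_q(N)>0$. Where the integrand is positive we have $0\le x<1/2$ and $0<y<1/(2q)$, so the points $x+ly$ stay in $[0,1)$. Undoing the rescaling, we obtain an arithmetic progression $x_1,\dots,x_q$ in $J_N$ such that $S$ has a vertical limit $S(x_l)$ at each $x_l$ and $|S(x_l)-\epsilon_l|\le c_1$. Apply \eqref{leeuw} to $S(\cdot+i\tau)$ and let $\tau\to0$. Since the $L^p$ norm on $\T$ is at most the $L^2$ norm, we get
$$
c_1\sqrt q\le\Big\|\sum_{l=1}^qS(x_l)z^l\Big\|_p\le K\Big\|\sum_{l=1}^qz^l\Big\|_p\le C(p)\,K\,q^{1-1/p}.
$$
As $1-1/p<1/2$, this is impossible for large $q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{disc}]
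Let $\Theta=\sum a_nz^n$ be a singular inner multiplier of $\ell^p_A$. Convolution with $(a_n)$ is bounded on $\ell^p(\Z)$, so by Fubini's theorem the operator $f\mapsto\sum a_nf(\cdot-n)$ is bounded on $L^p(\R)$. Thus $\Theta(e^{2\pi iz})$ is a zero free inner function in $M_p$, and by Theorem \ref{line} it equals $ce^{iaz}$. It tends to $\Theta(0)\neq0$ as $\operatorname{Im}z\to\infty$. Hence $a=0$ and $\Theta$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(a) Let $\nu$ be the singular measure of $\Theta$. Suppose that $\nu(\Gamma)>0$ for an open arc $\Gamma$ which does not meet the closure of the zeros. The boundary spectrum of an inner multiplier has measure zero \cite{Le1}, so the support of $\nu$ is nowhere dense. Choose a closed arc $\Gamma'\subset\Gamma$ with $\nu(\Gamma')>0$ whose endpoints are not in that support, and let $\Theta_1$ be the singular inner function of $\nu|_{\Gamma'}$.

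Take a smooth function $\chi$ on $\T$, supported in $\Gamma'$, which equals $1$ near the support of $\nu|_{\Gamma'}$. On the circle,
$$
\Theta_1=\Theta\cdot\chi\,\overline{(\Theta/\Theta_1)}+(1-\chi)\Theta_1 .
$$
The functions $\chi\,\overline{(\Theta/\Theta_1)}$ and $(1-\chi)\Theta_1$ are smooth, so their Fourier coefficients are summable. Hence convolution with the coefficients of $\Theta_1$ is bounded on $\ell^p(\Z)$, which contradicts Theorem \ref{disc}.

(b) If $|w|<1/K$, the nonconstant inner function
$$
\frac{\Theta-w}{1-\overline w\,\Theta}=(\Theta-w)\sum_{n\ge0}\overline w^{\,n}\Theta^n
$$
is a multiplier. By Theorem \ref{disc} it has a zero.
\end{proof}

\end{document}
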